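\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\cR{\mathcal{R}}
\def\varep{\varepsilon}
\numberwithin{equation}{section}

\title{A note on epsilon, upsilon and the Seifert genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hom found a knot on which $\Upsilon$ vanishes and $\varep$ does not. We show that this happens with infinite rank in bounded genus: there are infinitely many topologically slice knots of genus at most ten all of whose nontrivial linear combinations have $\Upsilon\equiv0$ and $\varep\neq0$. We also find a $\Z^\infty$ summand of such knots on which $\nu^+$ is at most one, and whose first generator has genus two. These last two numbers are optimal.
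\end{abstract}

\maketitle

\section{Introduction}

Two of the concordance invariants coming from knot Floer homology are Hom's $\varep$ \cite{Hom14} and the homomorphism $\Upsilon$ of Ozsv\'ath--Stipsicz--Szab\'o \cite{OSS}. Each can show that infinitely many topologically slice knots are linearly independent, but the second does not determine the first.

\begin{Theorem}[{\cite[Theorem 2]{Hom16}}]\label{thm:hom}
The vanishing of $\Upsilon_K$ does not imply the vanishing of $\varep(K)$.
\end{Theorem}

\noindent Hom's example has Seifert genus twelve. Using torus knots of growing genus, Wang \cite{Wang1} found a subgroup $\Z^\infty$ whose nonzero elements have $\Upsilon\equiv0$ and $\varep\ne0$. In \cite{Wang2} he arranged that the homomorphisms $\varphi_j$ of \cite{DHST} vanish as well.

On knots of bounded genus, $\Upsilon$ takes finitely many values and only finitely many $\varphi_j$ are nonzero. Sato \cite{Sato19} proved that a genus one knot is $\nu^+$-equivalent to the unknot or a trefoil, according to the value of $\tau$. In particular, $\Upsilon\equiv0$ implies $\varep=0$ in genus one. We show that a bound on the genus does not limit the gap between the two invariants.

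\begin{Theorem}\label{thm:main}
There are topologically slice knots $L_1,L_2,\dots$ of Seifert genus at most $10$ such that every nontrivial linear combination $K$ of them has $\Upsilon_K\equiv0$ and $\varep(K)\neq0$.
\end{Theorem}

\noindent Each $L_i$ is a difference of two satellites with the same winding number zero pattern. The companions realize, up to $\varep$-equivalence, the duals of the formal complexes $C^n$ of \cite{Sato19}.

One can also strengthen the vanishing in Theorem~\ref{thm:hom}. If the Hom--Wu invariant $\nu^+$ is bounded on a subgroup, then $\Upsilon$ vanishes on that subgroup. On the other hand, $\nu^+(K)=\nu^+(-K)=0$ implies $\varep(K)=0$ \cite{Hom17}. So both the bound on $\nu^+$ and the range of $g$ below are best possible.

\begin{Theorem}\label{thm:summand}
For each $g\ge2$ there is a knot $K_g$ of genus $g$ with Alexander polynomial one, such that the $K_g$ form a basis of a $\Z^\infty$ summand of the smooth concordance group. Every nonzero $K$ in this summand satisfies
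\[ \Upsilon_K\equiv0,\qquad \varep(K)\ne0,\qquad \max\{\nu^+(K),\nu^+(-K)\}=1. \]
\end{Theorem}

\noindent The $K_g$ are iterated satellites, modelled on the Mazur satellites whose $\tau$ and $\varep$ were computed by Levine \cite{Levine}. Chen \cite{Chen} first used the $\varphi_j$ to obtain a summand from iterated Mazur satellites.

Sato \cite{Sato19} asked whether the knots of genus at most $g$ span a finitely generated group modulo $\nu^+$-equivalence. Part (1) below shows that this fails for $g\ge5$, even modulo the coarser relation of $\varep$-equivalence. Part (2) is a topologically slice version of \cite{Wang2}.

\begin{Corollary}\label{cor}
\textup{(1)} The knots of genus at most $5$ span a subgroup of infinite rank in the concordance group modulo $\{K\mid\varep(K)=0\}$.

\textup{(2)} There is a subgroup $\Z^\infty$ of topologically slice knots on which $\Upsilon$ and all $\varphi_j$ vanish, and whose nonzero elements have $\varep\ne0$.
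\end{Corollary}

\section{The curves}

Let $\F=\Z/2$ and $\cR=\F[U,V]/(UV)$. A term $U^ny$ of $\partial x$ is a \emph{horizontal arrow} of length $n$, and raises the Alexander grading $A$ by $n$. A term $V^ny$ is a \emph{vertical arrow}, and lowers $A$ by $n$. A \emph{square} is a complex with $\partial c=Vb+Ud$, $\partial b=Ua$, $\partial d=Va$.

The \emph{standard complex} $C(b_1,\dots,b_N)$ has generators $x_0,\dots,x_N$. An arrow of length $|b_k|$ joins $x_{k-1}$ and $x_k$. It is horizontal for odd $k$ and vertical for even $k$, and it starts at $x_k$ exactly when $b_k>0$. We use the following from \cite{DHST}.
\begin{itemize}
\item A local map induces an isomorphism on $H_*(C/U)/\text{torsion}\cong\F[V]$. Local equivalence classes form a totally ordered group, with $C\le C'$ when there is a local map $C\to C'$. The class of $CFK_\cR(K)$ is a concordance homomorphism with kernel $\{\varep=0\}$.
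\item Up to homotopy, $CFK_\cR(K)$ has a unique standard summand, which represents its class. This class has the sign of $b_1$, and $A(x_0)=-A(x_N)=\tau(K)$.
\item The number $\varphi_j$ of odd $k$ with $b_k=j$, minus the number with $b_k=-j$, is a concordance homomorphism.
\end{itemize}

Use coordinates $(\xi,\eta)$ in the plane. For each \emph{column} $i\in\Z$ and \emph{row} $r\in\Z+\frac12$, place punctures
\[ w_{i,r}=(i-\tfrac18,\,r+\tfrac18),\qquad z_{i,r}=(i+\tfrac18,\,r-\tfrac18). \]
\emph{Gap $i$} is the region between columns $i$ and $i+1$. The standard complex of a knot $J$ determines a curve $\alpha_J$, the distinguished component of its immersed curve invariant \cite{HRW}. It crosses each line $\xi=i$ at the heights $A(x_k)$. Vertical arrows become arcs to the right of the column, and horizontal arrows become arcs to the left. A segment joins $x_0$ in column $i$ to $x_N$ in column $i+1$.

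Let $\beta$ be a line in the punctured plane that is invariant under translation by $(0,1)$ and covers a simple closed curve in the twice punctured torus. It defines a $(1,1)$-pattern $P$. Let $CF(\alpha_J,\beta)$ be generated over $\cR$ by $\alpha_J\cap\beta$, with differential counting immersed bigons with weight $U^{n_w}V^{n_z}$. By the pairing theorem of Chen--Hanselman \cite[Theorem 1.1]{CH}, it is, up to homotopy, a direct summand of $CFK_\cR(P(J))$. It is the whole complex when $J$ is the unknot or a trefoil. Our convention is that a bigon from $p$ to $q$ lies on the right as one follows $\alpha_J$ from $p$ to $q$; for the opposite convention, reflect the whole picture. The line $\ell=\{\xi=0\}$ defines the identity pattern.

A \emph{vertical} bigon, that is, one missing all $w$'s, lifts to the universal cover of the complement of the $w$'s. So the generators fall into \emph{vertical classes}, each the intersection of a lift of $\alpha_J$ with a lift of $\beta$, and vertical arrows stay within a class. Both lifts are embedded lines. Points of a class that are consecutive on $\alpha_J$ are joined by a bigon. Two points are joined by at most one bigon, and only if they have opposite intersection signs.

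The vertical lines through the $w$'s cut this cover into strips, which we call \emph{sheets}. The segment from $w_{i,h-1/2}$ to $w_{i,h+1/2}$ is the \emph{slot} $(i,h)$. The sheets are glued along slots in the pattern of a tree, in which $\alpha_J$ never backtracks. Hence, once a lift of $\alpha_J$ leaves the sheets visited by a lift of $\beta$, it does not return. Horizontal classes, sheets and slots are defined in the same way using the $z$'s.

\section{The first examples}

Let $\delta_{i,r}$ be the straight segment from $w_{i,r}$ to $z_{i+1,r}$. Let $\psi$ be the simultaneous right-handed Dehn twist about the boundaries of thin neighborhoods of these disjoint segments, and let $Q$ be the pattern defined by $\psi^{-1}(\ell)$. The twist is a crossing change on the identity pattern, so $Q$ has winding number one. The line $\eta=0$ misses every $\delta_{i,r}$, so $Q$ takes the unknot to the unknot. Hence $Q$ preserves the Alexander polynomial.

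Call a generator of a standard complex $S$ a \emph{source} if an arrow starts at it. Define a complex $Q(S)$ with one generator $y$ for each non-source $y$, and three generators $x^U,x^V,x^\circ$ for each source $x$. For a non-source, write $y^U=Uy$ and $y^V=Vy$. Obtain $Ex$ from $\partial x$ by replacing $U^ny$ with $U^{n-1}y^U$ and $V^ny$ with $V^{n-1}y^V$, for all generators $y$. The non-sources are cycles, and
\[ \partial x^U=U\,Ex,\qquad \partial x^V=V\,Ex,\qquad \partial x^\circ=Vx^U+Ux^V. \]

\begin{lemma}\label{lem:Q}
Let $J$ have standard complex $S$ and $\tau(J)\le0$. Suppose that every arrow of length one that ends at a source starts at a source of two arrows. Then $CF(\alpha_J,\psi^{-1}\ell)$ is homotopy equivalent to the direct sum of $Q(S)$ and some squares.
\end{lemma}

\begin{proof}
We compute $CF(\psi\alpha_J,\ell)$. A \emph{run} is an arc or joining segment of $\alpha_J$ in gap $0$ or gap $-1$ that crosses at least one row. We direct it downward in gap $0$ and upward in gap $-1$. Since $\tau(J)\le0$, the runs starting on $\ell$ are exactly the arrows of $S$.

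Suppose that a run in gap $0$ crosses $n$ rows, and that its $j$th crossing is with $\delta_{0,r}$. The twisted curve follows the upper side of $\delta_{0,r}$ and meets $\ell$ at $a_j$. It rounds $w_{0,r}$, meets $\ell$ at $b_j$, rounds $z_{1,r}$, and crosses $\delta_{0,r}$. It then unwinds, meeting $\ell$ at $c_j$ and $d_j$. From top to bottom these points are $a_j,d_j,c_j,b_j$. Rotation by $\pi$ about the origin, which exchanges $z$ and $w$, gives the picture in gap $-1$.

We list the vertical classes. For a run in gap $0$, the points $a_j,d_j$ lie in the sheet of the run, together with its endpoints on $\ell$. The points $b_j,c_j$ lie in the sheet reached by going round $w_{0,r}$. For a run in gap $-1$, whose points we mark with primes, $a'_j,b'_j$ lie in the sheet across the slot $(0,r-\frac12)$. The points $c'_j,d'_j$ lie in the sheet reached by going round $w_{-1,r}$ and then across that slot. These sheets coincide in two cases only.
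\begin{enumerate}
\item If a run in gap $-1$ starts at $x\in\ell$, then $a_1',b_1'$ lie in the sheet of $x$.
\item If a run in gap $-1$ ends where a run in gap $0$ starts, then the last pair $a',b'$ of the former lies in the sheet of the pair $b_1,c_1$ of the latter.
\end{enumerate}
Indeed, a coincidence involving $c'_j,d'_j$ would require an arc of length one around $w_{-1,r}$ that ends at the source of a vertical arrow but does not start at one. The hypothesis excludes this.

With one exception, the points of a class occur in the same order on both curves, so only consecutive points are joined. The exception is a run in gap $0$ that ends at a point $y$ where a run in gap $-1$ starts. By the hypothesis, (2) adds no points at this end of the class. The order is $d_n,y,a_1',b_1'$ on $\psi\alpha_J$ and $d_n,b_1',a_1',y$ on $\ell$. This gives one more bigon, from $d_n$ to $b_1'$. The horizontal bigons are found by rotation.

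To record the weights, let $(X,X')=(V,U)$ for a run in gap $0$, and $(X,X')=(U,V)$ for a run in gap $-1$. Put
\[ \tilde a_j=a_j+Xa_{j+1}\quad(j<n),\qquad \tilde a_n=a_n+Xy+b(y). \]
Here $y\in\ell$ is the end of the run, $b(y)$ is the point $b_1$ of the run starting at $y$, and undefined terms are omitted. The differential is
\[ \partial c_j=Xb_j+X'd_j,\quad \partial b_j=X'\tilde a_j,\quad \partial d_j=X\tilde a_j,\quad \partial a_j=0,\quad \partial x=\sum a_1, \]
where the sum is over the runs starting at the generator $x$ of $S$.

For each arrow $e$ of $S$, put
\[ a^e=a_1+X^{n-1}(Xy+b(y)),\qquad d^e=d_1+Xd_2+\dots+X^{n-1}d_n. \]
Then $(c_1,b_1,d^e,a^e)$ is a square. The squares $(c_j,b_j,d_j,\tilde a_j)$ at all other crossings split off. For a source $x$, let $x^\circ=\sum c_1$, summed over the arrows $e$ starting at $x$. For $Y\in\{U,V\}$, let $x^Y$ be $Yx$ plus, for each such $e$, whichever of $b_1,d^e$ has boundary $Ya^e$. These elements and the non-sources span a copy of $Q(S)$. A complement is spanned by the acyclic pairs $(x,\partial x)$ and by one of the two squares at each source of two arrows.
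\end{proof}

Let $T$ be the right-handed trefoil and $D$ its positive untwisted Whitehead double. The knot $D$ has genus one, Alexander polynomial one, and $\tau=1$. So it is $\nu^+$-equivalent to $T$ \cite{Sato19}, and has standard complex $C(1,-1)$. Define
\[ K_1=J_0=-D,\qquad K_{g+1}=Q(K_g),\qquad J_{m+1}=Q(J_m)\#-D. \]
These knots have Alexander polynomial one, so they are topologically slice by Freedman's theorem.

\begin{lemma}\label{lem:K}
For $g\ge2$, the knot $K_g$ has genus $g$ and standard complex $B_g=C(g-1,-1,-g,g,1,1-g)$. Also, $CFK_\cR(Q(-T))$ is the direct sum of $B_2$ and squares.
\end{lemma}

\begin{proof}
By definition $Q(C(-1,1))=B_2$. The complex $B_g$ has $\tau=0$ and
\[ \partial x_1=U^{g-1}x_0+Vx_2,\quad \partial x_2=U^gx_3,\quad \partial x_4=V^gx_3,\quad \partial x_5=Ux_4+V^{g-1}x_6, \]
so Lemma~\ref{lem:Q} applies to it. In $Q(B_g)$ the elements $x_1^\circ,x_1^U,x_1^V,Ex_1$ span a square, and likewise for $x_5$. A complement is spanned by
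\[ x_0,\quad x_2^\circ+x_1^U,\quad x_2^U,\quad x_3,\quad x_4^V,\quad x_4^\circ+x_5^V,\quad x_6, \]
and is isomorphic to $B_{g+1}$.

In the proof of Lemma~\ref{lem:Q}, a point $a_j$ in row $r$ has Alexander grading $r\pm\frac12$. For $J=-T$ we have $r=\pm\frac12$, so all generators have $|A|\le2$, with equality attained in $B_2$. Since knot Floer homology detects the genus, $g(Q(-T))=2$. Schubert's formula for the genus of a satellite then gives $g(Q(J))=g(J)+1$ for all nontrivial $J$.
\end{proof}

\begin{lemma}\label{lem:J}
The standard complex of $J_m$ is
\[ N_m=C(\underbrace{-2,\dots,-2}_m,-1,1,\underbrace{2,\dots,2}_m). \]
\end{lemma}

\begin{proof}
This holds for $m=0$. The complex $N_m$ has $\tau=-1$ and satisfies the hypothesis of Lemma~\ref{lem:Q}. So it suffices to show that $C(1,-1)\otimes N_{m+1}$ is the sum of $Q(N_m)$ and two squares.

Write $\partial t^\circ=Vt^U+Ut^V$ for $C(1,-1)$. The only non-source $o$ of $N_m$ has neighbors $x_\pm$, with $\partial x_-=Uo$ and $\partial x_+=Vo$. To obtain $N_{m+1}$, replace $o$ by $p,q,c$, with
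\[ \partial x_-=U^2q,\quad \partial q=Vc,\quad \partial p=Uc,\quad \partial x_+=V^2p. \]
In the tensor product, put $o=t^Uq+t^Vp+t^\circ c$. For a source $x$ of $N_m$ with $\partial x=U^2y$ in $N_{m+1}$, put
\[ x^\circ=t^\circ x,\qquad x^V=t^Vx+Ut^\circ y,\qquad x^U=t^Ux, \]
except that $x_-^U=t^Ux_-+Ut^\circ p$. Treat the other sources symmetrically. These elements span $Q(N_m)$, and the two squares generated by $t^\circ p$ and $t^\circ q$ form a complement.
\end{proof}

\begin{lemma}\label{lem:nu}
For every $n\ge1$ we have $\nu^+(-nQ(-T))\le1$.
\end{lemma}

\begin{proof}
In this proof we work over $\F[U,V]$, and a map is called local if it is a quasi-isomorphism after inverting $UV$. Let $C$ be a reduced knot Floer complex of $Q(-T)$. For each square in Lemma~\ref{lem:K}, lift its generator $c$ and write $\partial c=Vb+Ud$. Then $\partial^2=0$ gives $\partial b=Ua$, $\partial d=Va$ and $\partial a=0$ for some $a$. Dividing by these subcomplexes gives a local map $C\to B$, where $B$ is a lift of $B_2$.

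In $B$, the grading $\frac12(\mathrm{gr}_U+\mathrm{gr}_V)$ is $1$ on $x_3$ and $0$ on the other generators. So the only possible terms divisible by $UV$ are $\partial x_0=\partial x_6=UVx_3$, and $\partial^2=0$ forces both.

Let $Z$, with $\partial s=U^2p+V^2q$, be the free resolution of the ideal $(U^2,V^2)$. The assignments
\[ x_0p\mapsto V^2,\qquad x_6q\mapsto U^2,\qquad x_2p,\ x_4q,\ x_3s\mapsto UV, \]
with all other generators sent to zero, define a grading-preserving local map $B\otimes Z\to(U,V)^2$. Multiplying gives a local map $B^{\otimes n}\otimes Z^{\otimes n}\to(U,V)^{2n}$.

The elements $q^{\otimes i}\otimes p^{\otimes(n-i)}$ and $q^{\otimes i}\otimes s\otimes p^{\otimes(n-i-1)}$ span a resolution of $(U^2,V^2)^n$ inside $Z^{\otimes n}$. Let $Y$ be the free resolution of $(U,V)^{2n}$. Since $V(U,V)^{2n}\subset(U^2,V^2)^n$, multiplication by $V$ lifts to a map $Y\to Z^{\otimes n}$. Composing and lifting again gives a local map $B^{\otimes n}\otimes Y\to Y$ with the bidegree of $V$. Its partial trace over $Y$ is a non-torsion cycle of $(B^*)^{\otimes n}$ with $\mathrm{gr}_U=0$ and $A=1$. The image of this cycle in $(C^*)^{\otimes n}$ shows that $\nu^+\le1$.
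\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:summand}]
By Lemma~\ref{lem:K}, $\varphi_g(K_g)=-1$ and $\varphi_j(K_g)=0$ for $j>g$. Thus $(\varphi_j)_{j\ge2}$ maps the span of the $K_g$, $g\ge2$, isomorphically onto $\bigoplus\Z$. The span is therefore a summand, and its nonzero elements have $\varep\ne0$.

Write $J\preceq J'$ if $\nu^+(J\#-J')=0$. Since $\nu^+$ is subadditive \cite{BCG}, this relation is transitive and compatible with connected sum. Satellite operations preserve it \cite{Sato18}. As $-D\preceq0$, we get $K_g\preceq0$. Also, $K_2$ is $\nu^+$-equivalent to $Q(-T)$.

The crossing change from $J$ to $Q(J)$ raises $\tau$ when $J=-T$, so it changes a negative crossing to a positive one. Such a change does not decrease $\nu^+$ \cite{BCG}. Applying this to $J\#-Q(J)$ gives $J\preceq Q(J)$. Hence $K_2\preceq K_g\preceq0$ for all $g\ge2$.

If $K=\sum n_gK_g$ and $n=\sum|n_g|$, it follows that $K\preceq-nK_2$. So $\nu^+(K)\le1$ by Lemma~\ref{lem:nu}. For nonzero $K$, the values $\nu^+(\pm K)$ cannot both vanish, because $\varep(K)\ne0$. Finally, $|\Upsilon_K(t)|\le t\max\{\nu^+(K),\nu^+(-K)\}$ by \cite{OSS}. Applying this to all multiples of $K$ gives $\Upsilon_K\equiv0$.
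\end{proof}

\section{The examples of bounded genus}

We now construct a single pattern of winding number zero that preserves the initial part of $N_m$ for every even $m\ge2$.

Define a line $\beta$ as follows. In row $r$, it descends from height $r+\frac12$ along $\xi=3-\frac1{16}$; call this the \emph{right bend}. It then makes seven \emph{passes}, alternately leftward and rightward, between the lines $\eta=r\pm\frac18$, each above the previous one. Consecutive passes are joined by tight turns around
\[ z_{0,r},\quad w_{3,r},\quad z_{-1,r},\quad w_{2,r},\quad z_{-2,r},\quad w_{1,r}, \]
in this order. Each turn is entered below its puncture and left above it. After pass $7$, the line descends along $\xi=-2+\frac1{16}$ to height $r-\frac12$; call this the \emph{left bend}. For $h\in\Z$, a horizontal segment $\sigma_h$ at height $h$ joins the left bend of row $h+\frac12$ to the right bend of row $h-\frac12$.

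Up to isotopy, $\beta$ covers a simple closed curve. To see this, join each $z_{i,r}$ to $w_{i+3,r}$ and $w_{i+4,r}$, forming a periodic embedded zigzag. In row $r$, the line $\beta$ crosses seven consecutive edges of the zigzag in order. Straighten the zigzag, and then move the $z$'s up and the $w$'s down, all equivariantly. The arc becomes a straight segment, which is disjoint from its translates.

Let $\Theta(\xi,\eta)=(\xi,\eta+\theta(\xi))$. Here $\theta$ rises steeply from $i$ to $i+2$ near $\xi=i$, falls to $i+1$ near $\xi=i+\frac12$, and is constant elsewhere. This map preserves both sets of punctures and descends to the torus. Let $P$ be the pattern defined by $\Theta^{-1}(\beta)$. We compute with $CF(\Theta\alpha_J,\beta)$. Each crossing of $\alpha_J$ with a column becomes a steep \emph{strand} of $\Theta\alpha_J$, which climbs through two rows between the $w$'s and the $z$'s.

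\begin{lemma}\label{lem:genus}
The pattern $P$ has winding number zero, and $g(P(J))\le5$ for every nontrivial knot $J$.
\end{lemma}

\begin{proof}
Join $w_{i,r}$ to $z_{i,r}$ by an arc going right and then down if $i\le0$, and down and then right if $i\ge1$. Counting signed crossings with these arcs along the two curves gives the relative Alexander grading as $A=A_\alpha+A_\beta$. Here $A_\alpha$ is zero in gap $0$, and drops by one each time a strand climbs through a row. The function $A_\beta$ is zero on every $\sigma_h$, so the winding number is zero. On pass $p$ in gap $i$ we have
\[ A_\beta=p-4+i. \]
Where a strand in a column $i\le0$ meets a pass, $A_\beta$ has its value from gap $i-1$, and $A_\alpha$ has not yet dropped for that row.

In gap $0$ we have $|A|\le3$. In column $0$ and gap $-1$, only passes $3,\dots,7$ occur, so $0\le A_\alpha\le2$ and $|A_\beta|\le2$. In column $-1$ and gap $-2$, only passes $5,6,7$ occur, so $2\le A_\alpha\le4$ and $|A_\beta|\le1$. The right half is symmetric. Thus $|A|\le5$, and $g(P(T))\le5$. By Schubert's formula, a satellite of winding number zero has the same genus for all nontrivial companions.
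\end{proof}

\begin{lemma}\label{lem:P}
For even $m\ge2$, the standard complex of $P(J_m)$ begins with $m$ entries equal to $-2$, followed by $-1$.
\end{lemma}

\begin{proof}
\emph{Step 1: the position of the curves.} Let $\alpha=\Theta\alpha_{J_m}$. In $N_m$, we have $A(x_k)=-1$ for even $k\le m$, $A(x_k)=1$ for odd $k<m$, and $A(x_{m+1})=0$. Let $s_k$ be the strand of $x_k$ in column $0$. After a small isotopy, it climbs
\begin{itemize}
\item from height $\frac34$ to $\frac{11}4$, if $A(x_k)=1$;
\item from height $\frac14$ to $\frac74$, if $A(x_k)=0$;
\item from just below $w_{0,-1/2}$, above the passes of that row, to height $\frac54$, if $A(x_k)=-1$.
\end{itemize}
The strand $s_0$ continues through gap $0$ up to height $\frac74$. We keep the picture symmetric under rotation by $\pi$ about $(\frac12,\frac32)$. This rotation exchanges $U$ and $V$, and we denote it by a bar.

For $k\le m+1$, let $y_k=s_k\cap\sigma_1$. For odd $k$, let $q_k$ be the point where $s_k$ meets pass $3$ of row $\frac32$. With the normalization of Lemma~\ref{lem:genus},
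\[ A(y_k)=A(x_k)+1,\qquad A(q_k)=A(y_k)-2. \]

Following $\beta$ through the slots gives these facts about a lift of $\beta$. The first two concern vertical sheets, and the last two horizontal sheets.
\begin{itemize}
\item[(V1)] One sheet over gap $0$ contains exactly the $\sigma_h$ and pass $7$ of every row. The sheet across its slot $(0,h)$ contains only $\sigma_h$ and pass $7$ of row $h+\frac12$, which continue through $(-1,h)$. The sheet across $(1,h)$ contains only $\sigma_h$, pass $5$ of row $h-\frac12$, and the turn at $w_{1,h-1/2}$. There $\beta$ uses only the slots $(1,h),(1,h-1),(2,h)$.
\item[(V2)] Passes $3,4$ of row $h+\frac12$ have a sheet over gap $0$ to themselves, and leave it through $(0,h)$ and $(1,h)$. They close up in the sheet across $(0,h)$.
\item[(H1)] One sheet over gap $0$ contains exactly the $\sigma_h$ and pass $1$ of every row. The sheet across $(1,h)$ contains only $\sigma_h$ and pass $1$ of row $h-\frac12$, which continue through $(2,h)$. The sheet across $(0,h)$ contains only $\sigma_h$, pass $3$ of row $h+\frac12$, and the turn at $z_{0,h+1/2}$. There $\beta$ uses only the slots $(0,h),(0,h+1),(-1,h)$.
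\item[(H2)] Passes $4,5$ of row $h-\frac12$ have a sheet over gap $0$ to themselves, and leave it through $(0,h)$ and $(1,h)$. The same holds for passes $2,3$.
\end{itemize}

In every class used below, the part of $\alpha$ in the sheets visited by $\beta$ lies in $-1<\xi<2$. A bigon in such a class has multiplicity zero just outside a bend. So it lies in the right-hand side of $\beta$ along any left bend in its boundary, and in the left-hand side along any right bend. Consequently:
\begin{equation}\label{eq:bend}
\text{no such bigon has both a left and a right bend in its boundary.}
\end{equation}
In particular, a point of $\sigma_1$ can be joined only to points of $\sigma_1$ or of rows $\frac12$ and $\frac32$.

\smallskip
\emph{Step 2: the differential.} We claim the following.
\begin{itemize}
\item[(a)] For odd $k<m$, the only vertical arrow leaving $y_k$ goes to $y_{k+1}$ and has length $2$. All other vertical arrows into $y_{k+1}$ have length at least $3$.
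\item[(b)] For even $k\le m$, the only horizontal arrow leaving $y_k$ goes to $y_{k+1}$. It has length $2$ if $k<m$, and length $1$ if $k=m$. Any other horizontal arrow into $y_{k+1}$ has length at least $3$, or comes from $q_{k+1}$ and has length $2$.
\item[(c)] If $\partial\zeta$ vanishes modulo $(U^2,V^2)$, then for odd $k<m$ the coefficient of $q_k$ in $\zeta$ has no constant term.
\item[(d)] Modulo $U$, the point $y_0$ is a cycle, and there is a cocycle of the form $\lambda=y_0^*+\bar y_0^*+Vu^*$, where $u$ is another generator.
\end{itemize}

For (a), the lift of $\alpha$ runs along $s_k$, a right arc and $s_{k+1}$ in the first sheet of (V1). The two adjacent left arcs miss the lift of $\beta$ and then leave its sheets. By \eqref{eq:bend}, the only candidates other than $y_k$ and $y_{k+1}$ lie on pass $7$. There is one on each of $s_k$, the right arc and $s_{k+1}$, and their Alexander gradings are $4,3,3$. Since $A(y_k)=2$ and $A(y_{k+1})=0$, they receive no arrow from $y_k$ and send no arrow of length less than $3$ to $y_{k+1}$. The bigon above $\sigma_1$ containing $z_{0,3/2}$ and $z_{0,5/2}$ gives the stated arrow.

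For (b), the lift of $\alpha$ runs along $s_k$, a left arc and $s_{k+1}$ in the sheet of (H1) across $(0,1)$. There it meets $\beta$ at $y_k,y_{k+1},q_{k+1}$. If $k<m$, the strand $s_{k+1}$ leaves the sheets of $\beta$ through $(0,3)$. If $k=m$, it first passes through $(0,2)$ and turns upward, missing passes $2,3$, and then leaves through $(0,3)$.

In the other direction, $s_k$ enters the first sheet of (H1). The curve leaves that sheet through $(0,3)$, or through $(1,4)$ if $k=0$, and leaves the sheets of $\beta$ at the next slot. On this part, the only candidate allowed by \eqref{eq:bend} lies on pass $1$ of row $\frac32$ and has $A=-3$. The points $y_k$ and $q_{k+1}$ have the same intersection sign, so they are not joined. The bigon below $\sigma_1$ cut off by the left arc gives the stated arrow. The Alexander gradings now give (b).

For (c), let $p_3,p_4,p_5$ be the points where the right arc from $s_k$ to $s_{k+1}$ meets passes $3,4,5$ of row $\frac32$. By (H2), the horizontal class of $p_5$ is $\{p_4,p_5\}$, with a bigon from $p_4$ to $p_5$ containing $w_{2,3/2}$. By (V2), the vertical class of $p_3$ consists of $p_3,p_4,q_k$ and the point of $s_k$ on pass $4$. The last point has the same sign as $p_3$. The bigons from $p_4$ and $q_k$ to $p_3$ contain $z_{-1,3/2}$ and $z_{0,5/2}$, respectively. Thus the coefficients of $Up_5$ and $Vp_3$ in $\partial\zeta$ add up to the constant coefficient of $q_k$ in $\zeta$.

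For (d), by (V1) the vertical class of $y_0$ is, in order along $\alpha$,
\[ u,\quad f,\quad y_0,\quad f',\quad \bar y_0,\quad \bar y_1,\quad \bar q_1. \]
Here $u\in\sigma_0$, the points $f,f'$ lie on pass $7$ of rows $\frac12,\frac32$, the points $\bar y_0,\bar y_1$ lie on $\sigma_2$, and $\bar q_1$ lies in row $\frac32$. The signs alternate, and the Alexander gradings are $1,3,0,3,0,-2,0$. By these gradings and \eqref{eq:bend}, no arrow leaves $y_0$, and only $f,f'$ can have arrows to $u,y_0,\bar y_0$. Consecutive points are joined, so modulo $U$ we have
\[ \partial f=V^2u+V^3y_0,\qquad \partial f'=V^3y_0+V^3\bar y_0+\kappa V^3\bar q_1 \]
for some $\kappa\in\F$. This proves (d).

\smallskip
\emph{Step 3: the standard complex.} By (d), $y_0$ generates the homology of $CF(\alpha,\beta)/U$ modulo torsion. So the standard complex $S=C(b_1,b_2,\dots)$ of $P(J_m)$ admits local maps $F:S\to CF(\alpha,\beta)$ and $G:CF(\alpha,\beta)\to S$. Let $v_k$ be its generators. We say that an element \emph{contains} a generator if the corresponding coefficient has constant term $1$. We prove by induction on $k\le m$ that $b_1=\dots=b_k=-2$, that $G(y_k)$ contains $v_k$, and that $F(v_k)$ contains $y_k$.

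As $G$ is local, $G(y_0)$ contains $v_0$. By (b), no arrow of length one then leaves $v_0$. So $F(v_0)$ does not contain $\bar q_1$, by the rotated form of (c). Since $F(v_0)$ is a cycle modulo $U$, the rotated form of (b) shows that it does not contain $\bar y_0$. But $\lambda(F(v_0))=1$, so $F(v_0)$ contains $y_0$.

Suppose the statement holds for an even $k<m$. Modulo $V$ we have $\partial G(y_k)=U^2G(y_{k+1})$, so no arrow of length one leaves $v_k$. By (c), $F(v_k)$ does not contain $q_{k+1}$. By (b), $F(\partial v_k)=\partial F(v_k)$ has the term $U^2y_{k+1}$. Hence a horizontal arrow of length at most two leaves $v_k$, and so $b_{k+1}=-2$. Comparing coefficients in the same two equations shows that $F(v_{k+1})$ contains $y_{k+1}$ and $G(y_{k+1})$ contains $v_{k+1}$. For odd $k$ the argument is the same, using (a) alone.

Finally, (b) shows that $F(\partial v_m)$ has the term $Uy_{m+1}$. Thus $b_{m+1}=-1$.
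\end{proof}

We deduce independence by comparing Archimedean classes, following the method of \cite{Hom14}.

\begin{lemma}\label{lem:order}
Let $1\le l<m$. For $j=l,m$, let $S_j$ be a standard complex beginning with $j$ entries equal to $2$, followed by $1$. Then $0<S_m^{\otimes n}<S_l$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Positivity holds because the first entry is positive. Consider the commutative differential graded $\cR$-algebra generated by $t$, with $t^2=0$, and divided powers $s^{(j)}$, where
\[ \partial t=U^2,\qquad \partial s^{(j)}=V^2ts^{(j-1)}. \]
Its basis $e_{2j}=s^{(j)}$, $e_{2j+1}=ts^{(j)}$ satisfies $\partial e_k=U^2e_{k-1}$ for odd $k$ and $\partial e_k=V^2e_{k-1}$ for even $k>0$. Let $\Lambda$ be its quotient by the differential ideal spanned by $\partial e_m$ and the $e_k$ with $k\ge m$. Sending $x_k$ to $e_k$ for $k<m$, and to zero otherwise, is a chain map $S_m\to\Lambda$. Multiplication gives a chain map $S_m^{\otimes n}\to\Lambda$.

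Suppose that $S_l\le S_m^{\otimes n}$. A local map sends $x_0$ to an element containing $x_0^{\otimes n}$. Composing gives a chain map $H:S_l\to\Lambda$ such that $H(x_0)$ contains $e_0$. The equations $\partial H(x_k)=H(\partial x_k)$ show inductively that $H(x_k)$ contains $e_k$ for $k\le l$. Then $H(\partial x_{l+1})$ has a term $Ue_l$ or $Ve_l$. This is impossible, since $l<m$ and all boundaries in $\Lambda$ lie in $(U^2,V^2)\Lambda$. As the order is total, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:P}, we may apply Lemma~\ref{lem:order} to the knots $-P(J_m)$ for even $m\ge2$. In a nontrivial linear combination of these knots, the term with the least $m$ determines the sign. So every such combination has $\varep\ne0$.

By Lemma~\ref{lem:genus}, each $P(J_m)$ has genus at most $5$. By \cite{OSS}, the slopes of its $\Upsilon$ function are integers of absolute value at most $5$, and at a singularity $t$ the product of $t$ and the change in slope is an even integer. Only finitely many functions vanishing at $0$ have these properties. Choose even integers $2\le m_0<m_1<\cdots$ for which the knots $P(J_{m_i})$ have the same $\Upsilon$, and put
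\[ L_i=P(J_{m_i})\#-P(J_{m_0}),\qquad i\ge1. \]
Then $g(L_i)\le10$ and $\Upsilon_{L_i}\equiv0$, and every nontrivial combination of the $L_i$ has $\varep\ne0$. Each $J_m$ is topologically slice, so the knots $P(J_m)$ are topologically concordant to one another. Hence each $L_i$ is topologically slice.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The knots $P(J_m)$, for even $m\ge2$, prove (1). Their arrows have length at most $10$, so only $\varphi_1,\dots,\varphi_{10}$ can be nonzero on the span of the $L_i$. The common kernel of these ten homomorphisms is free of infinite rank, which proves (2).
\end{proof}

\begin{remark}
The least genus of a knot with $\Upsilon\equiv0$ and $\varep\ne0$ is two, by Theorem~\ref{thm:summand} and \cite{Sato19}. We have not determined the least genus in which such knots span a group of infinite rank modulo $\varep$-equivalence. In particular, we do not know whether the bound $10$ in Theorem~\ref{thm:main} can be replaced by $2$.
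\end{remark}

\begin{thebibliography}{DHST}

\bibitem[BCG]{BCG} J. Bodn\'ar, D. Celoria and M. Golla, \emph{A note on cobordisms of algebraic knots}, Algebr. Geom. Topol. 17 (2017).

\bibitem[Che]{Chen} W. Chen, \emph{An infinite-rank summand from iterated Mazur pattern satellite knots}, arXiv:2010.11277.

\bibitem[CH]{CH} W. Chen and J. Hanselman, \emph{Satellite knots and immersed Heegaard Floer homology}, arXiv:2309.12297.

\bibitem[DHST]{DHST} I. Dai, J. Hom, M. Stoffregen and L. Truong, \emph{More concordance homomorphisms from knot Floer homology}, Geom. Topol. 25 (2021), 275--338.

\bibitem[HRW]{HRW} J. Hanselman, J. Rasmussen and L. Watson, \emph{Heegaard Floer homology for manifolds with torus boundary: properties and examples}, Proc. Lond. Math. Soc. 125 (2022).

\bibitem[Ho14]{Hom14} J. Hom, \emph{The knot Floer complex and the smooth concordance group}, Comment. Math. Helv. 89 (2014), 537--570.

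\bibitem[Ho16]{Hom16} J. Hom, \emph{A note on the concordance invariants epsilon and upsilon}, Proc. Amer. Math. Soc. 144 (2016), 897--902.

\bibitem[Ho17]{Hom17} J. Hom, \emph{A survey on Heegaard Floer homology and concordance}, J. Knot Theory Ramifications 26 (2017).

\bibitem[Lev]{Levine} A. S. Levine, \emph{Non-surjective satellite operators and piecewise-linear concordance}, arXiv:1405.1125.

\bibitem[OSS]{OSS} P. Ozsv\'ath, A. Stipsicz and Z. Szab\'o, \emph{Concordance homomorphisms from knot Floer homology}, Adv. Math. 315 (2017), 366--426.

\bibitem[Sa18]{Sato18} K. Sato, \emph{A full-twist inequality for the $\nu^+$-invariant}, Topology Appl. 245 (2018).

\bibitem[Sa19]{Sato19} K. Sato, \emph{The $\nu^+$-equivalence classes of genus one knots}, arXiv:1907.09116.

\bibitem[Wa1]{Wang1} S. Wang, \emph{A further note on the concordance invariants epsilon and Upsilon}, Proc. Amer. Math. Soc. 148 (2020), 893--899.

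\bibitem[Wa2]{Wang2} S. Wang, \emph{A note on the concordance invariant epsilon}, arXiv:2007.11800.

\end{thebibliography}

\end{document}
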